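\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A short proof of optimal decay for incompressible viscoelastic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hu and Wu on global existence and optimal
$L^2$ decay for incompressible viscoelastic flows near equilibrium in $\R^3$.
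A single Lyapunov functional, the sum of three squares, yields the global solution
and, through Nash's argument, both decay rates. The lower bound is read off from
the energy balance of each Fourier mode. As in the original theorem, the data are
small in $H^2$ only and the upper bounds are linear in the size of the data.
The low-frequency hypotheses are weakened.
\end{abstract}

\section{Introduction}

We consider a Hookean incompressible viscoelastic fluid that fills $\R^3$:
\begin{equation}\label{sysF}
\begin{cases}
\bu_t+\bu\cdot\nabla\bu-\mu\Delta\bu+\nabla p=\nabla\cdot(\F\F^T),\\
\nabla\cdot\bu=0,\\
\F_t+\bu\cdot\nabla\F=\nabla\bu\,\F.
\end{cases}
\end{equation}
The unknowns are the velocity $\bu$, the pressure $p$ and the deformation tensor
$\F$. The viscosity $\mu>0$ acts on $\bu$ alone, so any decay of the strain
$\E=\F-\mathbb{I}$ has to come from the coupling.

Global solutions near $(0,\mathbb{I})$ were constructed by Lin, Liu and Zhang
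\cite{LLZ05} in two dimensions, and by Chen and Zhang \cite{CZ} and Lei, Liu and
Zhou \cite{LLZ08} in three. Hu and Wu \cite[Theorem 2.1]{HW} showed that, for
integrable data that are small in $H^2$, the pair $U=(\bu,\E)$ is $O(t^{-3/4})$ in
$L^2$ and its gradient is $O(t^{-5/4})$ in $H^1$. They added a matching $L^2$ lower
bound under a nondegeneracy condition. Their proof derives two auxiliary systems by
Helmholtz projections, builds energies with a cross term, computes a Green matrix,
and estimates oscillatory integrals for the lower bound.

The later work closest to ours is that of Li and Wang \cite[Theorem 1.4]{LW}. They
avoid the Green matrix by the method of Guo and Wang \cite{GW}, which interpolates
between a hierarchy of energy estimates and a negative Sobolev or Besov norm. This
gives upper bounds, including for higher derivatives, when the data are small in
$H^3$; the $L^2$ lower bound for $U$ is taken from \cite{HW}. For related Oldroyd-B
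models, upper bounds \cite{Zhai} and two-sided bounds \cite{CFLW} have been obtained
in critical Besov spaces.

The aim of this paper is to prove the whole decay theorem of \cite{HW} from one
identity. The linear part of the system is
$\cL(\bv,\mathsf{G})=(\mu\Delta\bv+\nabla\cdot\mathsf{G},\nabla\bv)$, and
\begin{equation}\label{key}
(\cL V,V)=-\mu\|\nabla\bv\|_{L^2}^2\qquad\text{for } V=(\bv,\mathsf{G}).
\end{equation}
We use \eqref{key} twice. First, we apply it to $\nabla U$, $\Delta U$ and $\cL U$.
The three dissipation terms together control $\nabla^2U$, so that
$\|\nabla U\|_{L^2}^2+\|\Delta U\|_{L^2}^2+\|\cL U\|_{L^2}^2$ is a Lyapunov
functional, with no weight to be adjusted. Second, we apply it at a fixed frequency,
where it bounds $|\widehat U(t,\xi)|$ from above and from below. The upper bound is
exactly what Nash's argument needs. We run that argument on $\nabla U$ rather than
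on $U$, because the rate $t^{-5/4}$ is integrable and the nonlinearity is then
absorbed in one line. The lower bound gives optimality. We need no decomposition of
the unknowns, no eigenvalues, no linear decay estimate and no Besov space.

The ingredients have a history. The first component of $\cL U$ is, up to
normalization, the auxiliary variable of \cite{LLZ08}. Deducing decay from
dissipation by interpolation is due to Nash \cite{Nash}; see \cite{GW,Dan} for
partially dissipative systems. Pointwise bounds on Fourier modes, and the use of the
divergence form of the nonlinearity at low frequencies, go back to Schonbek
\cite{Sch85,Sch86} and Wiegner \cite{Wie}. Our contribution is the arrangement that
makes these tools suffice. The only result about \eqref{sysF} that we quote is local
well-posedness, which is also quoted in \cite{HW}. The weak-strong uniqueness
theorem of \cite{HW} is an independent statement and is not discussed here.

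Section 2 contains the preliminaries and the statement of the theorem. Global
existence is proved in Section 3, and the upper and lower bounds in Section 4.

\section{Preliminaries and main result}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of
$L^2(\R^3)$, and $\widehat f$ for the unitary Fourier transform. Tensors carry the
Euclidean norm, so $\|\nabla^2f\|=\|\Delta f\|$. Repeated indices are summed,
$(\nabla\bu)_{ij}=\nabla_ju_i$, the columns of $\E$ are $\E_j$, and
$\nabla\cdot\E=\nabla_j\E_j$. The bracket of two vector fields is
$[a,b]=a\cdot\nabla b-b\cdot\nabla a$. The constants $C,C_0,C_1$ depend only on
$\mu$. We shall use the Sobolev inequalities
\begin{equation}\label{sob}
\|f\|_{L^3}\le C\|f\|_{H^1},\qquad \|f\|_{L^6}\le C\|\nabla f\|,\qquad
\|f\|_{L^\infty}\le C\|f\|_{W^{1,6}}\le C\|\nabla f\|_{H^1}.
\end{equation}

As in \cite{HW,LLZ08}, the Cauchy problem is posed for $U=(\bu,\E)$:
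\begin{equation}\label{sys}
\begin{cases}
\bu_t+\bu\cdot\nabla\bu-\mu\Delta\bu+\nabla p=\nabla\cdot\E+\nabla\cdot(\E\E^T),\\
\nabla\cdot\bu=0,\\
\E_t+\bu\cdot\nabla\E=\nabla\bu+\nabla\bu\,\E,\\
U|_{t=0}=U_0=(\bu_0,\E_0),
\end{cases}
\end{equation}
with data subject to
\begin{itemize}
\item[(A1)] $\det(\mathbb{I}+\E_0)=1$ and $\nabla\cdot\bu_0=0$;
\item[(A2)] $\nabla\cdot\E_0^T=0$, that is, $\nabla\cdot\E_{0j}=0$ for all $j$;
\item[(A3)] $\nabla_m\E_{0j}-\nabla_j\E_{0m}=[\E_{0j},\E_{0m}]$ for all $j,m$.
\end{itemize}

\begin{lemma}[Local solutions, {\cite[Theorem 1]{LLZ08}}]\label{local}
Let $U_0\in H^k(\R^3)$, with an integer $k\ge2$, satisfy (A1)--(A3). Then
\eqref{sys} has a unique solution on a maximal interval $[0,T^*)$, $T^*>0$, such that
\begin{equation}\label{reg}
\begin{cases}
\partial_t^j\nabla^\alpha\bu\in L^\infty(0,T;H^{k-2j-|\alpha|})
 \cap L^2(0,T;H^{k-2j-|\alpha|+1}),\\
\partial_t^j\nabla^\alpha\E\in L^\infty(0,T;H^{k-2j-|\alpha|})
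\end{cases}
\end{equation}
for $T<T^*$ and $2j+|\alpha|\le k$. If $T^*<\infty$, then
$\int_0^{T^*}\|\nabla\bu\|_{H^2}^2\,dt=\infty$.
\end{lemma}

The persistence of (A2) and (A3) is known \cite{LLZ05,LLZ08}. We include a proof.

\begin{lemma}\label{constr}
For $t<T^*$ and all $j,m$,
\begin{equation}\label{divcurl}
\nabla\cdot\E_j=0,\qquad \nabla_m\E_j-\nabla_j\E_m=[\E_j,\E_m].
\end{equation}
\end{lemma}

\begin{proof}
For the columns of $\F=\mathbb{I}+\E$, the claim is that $\rho=\nabla\cdot\F_j$ and
$B=[\F_j,\F_m]$ vanish. The equation for $\E$ reads $\partial_t\F_j=[\F_j,\bu]$.
Its divergence and the Jacobi identity give
\[
\rho_t=-\bu\cdot\nabla\rho,\qquad
B_t=[[\F_j,\bu],\F_m]+[\F_j,[\F_m,\bu]]=[B,\bu].
\]
Since $\rho,B\in L^\infty(0,T;H^1)$, we obtain
$\frac{d}{dt}\|(\rho,B)\|^2\le2\|\nabla\bu\|_{L^\infty}\|(\rho,B)\|^2$. Both
quantities vanish initially and $\nabla\bu\in L^2(0,T;L^\infty)$, so Gronwall's
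lemma applies.
\end{proof}

We can now state the result.

\begin{theorem}[Global existence and optimal decay]\label{main}
There are $\delta,C>0$, depending only on $\mu$, with the following property. Let
$U_0\in H^k(\R^3)$, with an integer $k\ge2$, satisfy (A1)--(A3) and
\[
\|U_0\|_{H^2}\le\delta,\qquad
M:=\|\widehat{U_0}\|_{L^\infty}+\|U_0\|_{H^2}<\infty.
\]
Then \eqref{sys} has a unique global solution satisfying \eqref{reg} for every
$T<\infty$, and for all $t\ge0$
\begin{align}
\|\bu(t)\|+\|\E(t)\|&\le CM(1+t)^{-3/4},\label{up0}\\
\|\nabla\bu(t)\|_{H^1}+\|\nabla\E(t)\|_{H^1}&\le CM(1+t)^{-5/4}.\label{up1}
\end{align}
If also $|\widehat{U_0}(\xi)|\ge c_0$ for some $c_0>0$ and almost all $\xi$ near
$0$, then there are $c,t_0>0$ such that
\begin{equation}\label{low}
\|\bu(t)\|+\|\E(t)\|\ge c(1+t)^{-3/4}\qquad\text{for } t\ge t_0.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{HW}. There the data lie in $L^1$, and then
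$M\le\|\bu_0\|_{L^1\cap H^2}+\|\E_0\|_{L^1\cap H^2}$. For \eqref{low} it is assumed
there that every component of $\widehat{\bu_0}$ and of $\widehat{\mathbf{n}_0}$,
where $\mathbf{n}_0=(-\Delta)^{-1/2}\nabla\cdot\E_0$, has modulus at least $c_0$
near $0$, with $c_0$ of order $\delta^\zeta$, $0<\zeta<1$. Any one of these bounds
implies ours, and we need no relation between $c_0$ and $\delta$.
Remark \ref{sharp} explains why it matters to go beyond $L^1$.
\end{remark}

\section{Well-posedness via a sum of three squares}

\subsection{Reformulated system}

Let $\mathbb{P}$ be the Leray projection. By \eqref{divcurl} the field
$\nabla\cdot\E=\nabla_j\E_j$ is divergence free, and \eqref{sys} becomes
\begin{equation}\label{abs}
U_t=\cL U+N,\qquad \cL U=(\bw,\nabla\bu),\qquad \bw=\mu\Delta\bu+\nabla\cdot\E,
\end{equation}
where $N=(\bg,\bh)$ has the divergence form
\[
\bg=\mathbb{P}\nabla\cdot(\E\E^T-\bu\otimes\bu),\qquad
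\bh_{ij}=(\nabla\bu\,\E-\bu\cdot\nabla\E)_{ij}=\nabla_l(u_i\E_{lj}-u_l\E_{ij}).
\]
We have $(N,U)=-(\E\E^T,\nabla\bu)+(\nabla\bu\,\E,\E)=0$, so \eqref{key} gives the
basic energy law
\begin{equation}\label{energy}
\frac{d}{dt}\|U\|^2+2\mu\|\nabla\bu\|^2=0.
\end{equation}
The terms $N$ and $[\E_j,\E_m]$ are sums of products of an entry of $U$ and an entry
of $\nabla U$, possibly followed by $\mathbb{P}$. Hence \eqref{sob} yields
\begin{equation}\label{prod}
\begin{split}
\|N\|_{H^1}+\|[\E_j,\E_m]\|_{H^1}
&\le C\big(\|U\|_{W^{1,3}}\|\nabla U\|_{L^6}+\|U\|_{L^\infty}\|\nabla^2U\|\big)\\
&\le C\|U\|_{H^2}\|\nabla^2U\|.
\end{split}
\end{equation}

\subsection{Global solutions}

Set
\[
Y=\|\nabla U\|^2+\|\cL U\|^2+\|\Delta U\|^2,\qquad
D=\|\nabla^2\bu\|^2+\|\nabla\bw\|^2+\|\nabla\Delta\bu\|^2.
\]
Clearly $\|\nabla U\|_{H^1}^2\le Y\le C_0^2\|\nabla U\|_{H^1}^2$ for some $C_0\ge1$.

\begin{lemma}\label{lyap}
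We have $U\in C([0,T^*);H^2)$, and $Y$ is locally absolutely continuous. There is
$\varepsilon_0=\varepsilon_0(\mu)>0$ such that, at almost every time at which
$\varepsilon:=\|U\|_{H^2}\le\varepsilon_0$,
\begin{equation}\label{YD}
\|\nabla^2U\|^2\le CD\qquad\text{and}\qquad Y'+\mu D\le0.
\end{equation}
\end{lemma}

\begin{proof}
Applying $\nabla_m$ to the second identity in \eqref{divcurl} gives
\[
\Delta\E_j=\nabla_j(\bw-\mu\Delta\bu)+\nabla_m[\E_j,\E_m].
\]
By \eqref{prod}, $\|\nabla^2U\|\le CD^{1/2}+C\varepsilon\|\nabla^2U\|$. For small
$\varepsilon_0$ this proves the first inequality, and then
$\|N\|_{H^1}\le C\varepsilon D^{1/2}$.

The operators $\nabla$, $\cL$ and $\Delta$ commute with $\cL$. Apply each of them to
\eqref{abs}, use \eqref{key}, and integrate by parts:
\begin{align*}
\tfrac12\tfrac{d}{dt}\|\nabla U\|^2+\mu\|\nabla^2\bu\|^2&=-(N,\Delta U),\\
\tfrac12\tfrac{d}{dt}\|\cL U\|^2+\mu\|\nabla\bw\|^2
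 &=-(\mu\nabla\bg+\bh,\nabla\bw)-(\bg,\Delta\bu),\\
\tfrac12\tfrac{d}{dt}\|\Delta U\|^2+\mu\|\nabla\Delta\bu\|^2
 &=-(\nabla\bg,\nabla\Delta\bu)+(\K,\Delta\E).
\end{align*}
In the last line the skew-symmetry of $\bu\cdot\nabla$ allowed us to replace
$\Delta\bh$ by
\[
\K=\Delta\bh+\bu\cdot\nabla\Delta\E
=\Delta(\nabla\bu\,\E)-\Delta\bu\cdot\nabla\E-2\nabla_l\bu\cdot\nabla\nabla_l\E.
\]
By \eqref{sob},
\[
\|\K\|\le C\big(\|\nabla^3\bu\|\|\E\|_{L^\infty}
+\|\nabla^2\bu\|_{L^6}\|\nabla\E\|_{L^3}
+\|\nabla\bu\|_{L^\infty}\|\nabla^2\E\|\big)\le C\varepsilon D^{1/2}.
\]
Thus every term on the right of the three identities is at most $C\varepsilon D$.
Their sum gives $Y'+2\mu D\le C\varepsilon D$, and we decrease $\varepsilon_0$ so
that $C\varepsilon_0\le\mu$.

The identities are legitimate even for $k=2$, with no smallness. Indeed, \eqref{reg},
\eqref{abs} and \eqref{prod} give $U_t\in L^2(0,T;H^1)$, so $\bw$ and $\Delta\bu$
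belong to $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$. Moreover,
$(\partial_t+\bu\cdot\nabla)\Delta\E=\nabla\Delta\bu+\K\in L^2(0,T;L^2)$ with
$\bu\in L^2(0,T;W^{1,\infty})$. Mollification in $x$, with Friedrichs' commutator
lemma for the transport term, therefore justifies the computation and gives the
asserted continuity.
\end{proof}

\begin{proposition}\label{glob}
In Lemma \ref{local}, let $\|U_0\|_{H^2}\le\delta<\varepsilon_0/C_0$. Then
$T^*=\infty$, and \eqref{YD} holds for almost all $t>0$.
\end{proposition}

\begin{proof}
As long as $\|U\|_{H^2}\le\varepsilon_0$, \eqref{energy} and \eqref{YD} give
\[
\|U(t)\|_{H^2}^2+\mu\int_0^t\|\nabla\bu\|_{H^2}^2\,ds
\le\|U_0\|^2+Y(0)\le C_0^2\delta^2<\varepsilon_0^2.
\]
By continuity this holds on all of $[0,T^*)$, and Lemma \ref{local} gives
$T^*=\infty$.
\end{proof}

\section{Optimal $L^2$ decay rates}

In this section $U$ is the solution of Proposition \ref{glob}, and $0<M<\infty$.
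(If $M=0$, then $U=0$.)

\subsection{Estimates for a single Fourier mode}

\begin{lemma}\label{mode}
For $t\ge0$ and almost all $\xi$,
\begin{equation}\label{two}
e^{-\mu|\xi|^2t}|\widehat{U_0}(\xi)|-R(t,\xi)\le|\widehat U(t,\xi)|
\le|\widehat{U_0}(\xi)|+R(t,\xi),
\end{equation}
where $R(t,\xi)=\int_0^t|\widehat N(s,\xi)|\,ds$ satisfies
\begin{equation}\label{R}
R(t,\xi)\le C\int_0^t\|U\|\|\nabla U\|\,ds,\qquad
R(t,\xi)\le C|\xi|\int_0^t\|U\|^2\,ds.
\end{equation}
\end{lemma}

\begin{proof}
The symbol $\cL_\xi$ of $\cL$ maps $z=(v,G)$ to
$(-\mu|\xi|^2v+\mathrm{i}G\xi,\ \mathrm{i}v\otimes\xi)$. As in \eqref{key},
\[
\operatorname{Re}\langle\cL_\xi z,z\rangle=-\mu|\xi|^2|v|^2
\in\big[-\mu|\xi|^2|z|^2,\,0\big].
\]
Hence $e^{-\mu|\xi|^2t}|z|\le|e^{t\cL_\xi}z|\le|z|$ for $t\ge0$, and \eqref{two}
follows by variation of constants in $\widehat U_t=\cL_\xi\widehat U+\widehat N$.
The symbol of $\mathbb{P}$ has norm one, so the formulas for $\bg$ and $\bh$ bound
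$|\widehat N(\xi)|$ both by $C\|\nabla(U\otimes U)\|_{L^1}$ and by
$C|\xi|\|U\otimes U\|_{L^1}$. This gives \eqref{R}.
\end{proof}

\subsection{Upper and lower bounds for the solution}

\begin{proposition}\label{upper}
If $\delta=\delta(\mu)$ is small enough, then \eqref{up0} and \eqref{up1} hold.
\end{proposition}

\begin{proof}
Fix $T<\infty$ and put
\[
A=M+\int_0^T\|U\|\|\nabla U\|\,dt<\infty.
\]
By Lemma \ref{mode}, $|\widehat U|\le CA$ for $t\le T$. We split
$\|\nabla U\|^2=\int|\xi|^2|\widehat U|^2\,d\xi$ at $|\xi|=r$ and use
$\|\nabla^2U\|^2\le CD$ to get
\[
Y\le C_1\big(A^2r^5+r^{-2}D\big),\qquad 0<r\le1.
\]
Since $Y\le Y(0)\le C_0^2A^2$ and we may take $C_1\ge C_0^2$, the nonincreasing
function $y=Y/(2C_1A^2)$ is at most $1$. While $y>0$, the choice $r=y^{1/5}$ gives
$D\ge A^2y^{7/5}$, and \eqref{YD} becomes $y'\le-\frac{\mu}{2C_1}y^{7/5}$.
Therefore $y\le(1+\frac{\mu t}{5C_1})^{-5/2}$, so that
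\begin{equation}\label{gradA}
\|\nabla U(t)\|_{H^1}\le CA(1+t)^{-5/4},\qquad 0\le t\le T.
\end{equation}
This rate is integrable, and $\|U\|\le\delta$ by \eqref{energy}. The definition of
$A$ thus gives $A\le M+C\delta A$. We fix $\delta$ with $C\delta\le\frac12$. Then
$A\le2M$ for every $T$, and \eqref{gradA} proves \eqref{up1}. Finally, splitting
$\int|\widehat U|^2\,d\xi$ at $r=(1+t)^{-1/2}$, we find
\[
\|U(t)\|^2\le CM^2r^3+r^{-2}\|\nabla U(t)\|^2\le CM^2(1+t)^{-3/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{lower}
With the same $\delta$, for all $t>0$,
\begin{equation}\label{lowgen}
\|U(t)\|\ge e^{-\mu}\|\widehat{U_0}\|_{L^2(|\xi|\le t^{-1/2})}-CM^2t^{-5/4}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{up0} and \eqref{R}, $R(t,\xi)\le CM^2|\xi|$. On the ball
$|\xi|\le t^{-1/2}$, \eqref{two} therefore gives
$e^{-\mu}|\widehat{U_0}|\le|\widehat U(t)|+CM^2t^{-1/2}$. Take the $L^2$ norm over
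this ball.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
Existence, uniqueness and regularity come from Lemma \ref{local} and Proposition
\ref{glob}, and the upper bounds from Proposition \ref{upper}. If
$|\widehat{U_0}|\ge c_0$ near $0$, then for large $t$ the right side of
\eqref{lowgen} is at least $e^{-\mu}c_0t^{-3/4}-CM^2t^{-5/4}$. This gives
\eqref{low} with $c=\frac12e^{-\mu}c_0$. \qed

\begin{remark}[The meaning of optimality]\label{sharp}
An integrable divergence-free field has mean zero, as one sees by letting $\xi\to0$
along rays in $\xi\cdot\widehat f(\xi)=0$. So for $U_0\in L^1$, (A1) and (A2) force
$\widehat{U_0}(\xi)\to0$ as $\xi\to0$, and the nondegeneracy condition of \cite{HW}
cannot be met within $L^1$. The vanishing of the mean is classical; its effect on
optimality statements is noted for another model in \cite[Remark 1.3]{AMP}. The
following two examples show that the rate is nevertheless sharp. In both, $\E_0=0$,
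$\bu_0$ is real, divergence free and in every $H^k$, and $a>0$ is small.

(i) The hypotheses of \eqref{low} in Theorem \ref{main} are satisfied by
\[
\widehat{\bu_0}(\xi)=\mathrm{i}a\,\mathbf{1}_{\{|\xi|<1\}}\,
\frac{\xi\times e_3}{|\xi\times e_3|}.
\]

(ii) The exponent $3/4$ cannot be increased for integrable data either. For
$0<\sigma<1$ let $\phi=(1+|x|^2)^{-1-\sigma/2}$ and
$\bu_0=a\nabla\times(\phi e_3)\in L^1$. Since $\phi-|x|^{-2-\sigma}\in L^1$, we have
$\widehat\phi=c_\sigma|\xi|^{\sigma-1}+O(1)$ with $c_\sigma>0$. Hence
$\|\widehat{\bu_0}\|_{L^2(|\xi|\le r)}\ge c\,r^{3/2+\sigma}$ for small $r$, and
\eqref{lowgen} gives $\|U(t)\|\ge c'\,t^{-3/4-\sigma/2}$ for large $t$, with
$c,c'>0$. Here $\sigma$ can be arbitrarily small.
\end{remark}

\end{document}
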